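\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rev}{\textsf{Rev}}
\newcommand{\opt}{\textsf{Opt}}
\newcommand{\gain}{\textsf{Gain}}
\newcommand{\shP}{\#\mathsf{P}}
\newcommand{\E}{\mathbf E}

\title{Optimal mechanisms are hard for i.i.d.\ items and for two-point values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A seller offers $n$ items to one buyer with independent values. Running the revenue-optimal mechanism is known to be intractable, but the known reductions give the items different distributions, and for a unit-demand buyer they use three values per item. We show that neither feature is needed. With i.i.d.\ values, the optimal revenue is $\shP$-hard to compute, and no efficient randomized algorithm implements an optimal mechanism unless $\mathsf P^{\shP}=\mathsf{BPP}$. This holds for both additive and unit-demand buyers. For a unit-demand buyer we also prove hardness with two values per item, even when all items but one share their high value. Thus the known polynomial-time algorithm for i.i.d.\ values of constant support needs both of its assumptions.
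\end{abstract}

\section{Introduction}
\label{sec:intro}
For one item and one buyer, a posted price maximizes revenue~\cite{Myerson}. For several items the seller may need lotteries~\cite{Thanassoulis,Pavlov}. The best menu of lotteries is the solution of a linear program with one block of variables for each buyer type. When the values are independent, the input is short and this program is exponentially large. Can the seller avoid solving it?

In general the answer is no, both for an additive buyer~\cite{DDT14} and for a unit-demand buyer~\cite{CDOPSY}. These results do not cover two basic settings. The first is that of i.i.d.\ values. Here symmetry shrinks the program, and its size becomes polynomial if the support has constant size~\cite{DW}. The second is that of a unit-demand buyer who has a low and a high value for each item. Here optimal item prices can be found in polynomial time~\cite{CDPSY}, and they beat all lotteries when the high values coincide~\cite{CDOPSY}. To our knowledge, the complexity of the optimal mechanism has remained open in both settings. We prove that it is hard in both.

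\paragraph{Model.} The input lists a finite value distribution for each item, with rational values and probabilities. An additive buyer values a set of items at the sum of their values. A unit-demand buyer receives at most one item. An optimal menu can be exponentially long, so we do not ask the seller to print it. As in~\cite{DDT14,CDOPSY}, the seller only has to serve the buyer who shows up.

\begin{definition*}[Efficient implementation]
A randomized algorithm is an efficient implementation of an optimal mechanism if the following holds. Given an instance and a type, it outputs a feasible set of items and a payment in expected polynomial time. For every instance, the resulting allocation probabilities and expected payments form an optimal mechanism.
\end{definition*}

\subsection{Example}
\label{sec:example}
Consider a unit-demand buyer and three items with values in $\{100,101,102,103,130\}$. The seller offers any chosen item for $119$, or a uniformly random item for $100$. A buyer with values $(130,\,100+g_1,\,100+g_2)$, where $g_1,g_2\le3$, gets utility $11$ from the first item and $10+(g_1+g_2)/3$ from the lottery. Table~\ref{tab:example} shows what she pays.

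\begin{table}[h]
\centering
\begin{tabular}{c|cccc}
 & $g_2=0$ & $g_2=1$ & $g_2=2$ & $g_2=3$\\ \hline
$g_1=0$ & 119 & 119 & 119 & 119\\
$g_1=1$ & 119 & 119 & 119 & 100\\
$g_1=2$ & 119 & 119 & 100 & 100\\
$g_1=3$ & 119 & 100 & 100 & 100
\end{tabular}
\caption{Payments of a buyer whose value for the first item is $130$. Ties favor the seller.}
\label{tab:example}
\end{table}

Although the buyer wants only one item, her choice depends on the sum of her other values. With $n$ items, the revenue that the cheap lottery takes away from the expensive offers is proportional to the number of solutions of a knapsack inequality. In return, the lottery sells to buyers who would otherwise leave. If the two effects nearly balance, the seller must count knapsack solutions to decide whether to offer it. To turn this into a proof, we have to show that no other mechanism escapes the trade-off.

\subsection{Related Work}
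\label{sec:related}
Daskalakis, Deckelbaum and Tzamos~\cite{DDT14} proved $\shP$-hardness for an additive buyer with non-identical two-point distributions. Chen, Matikas, Paparas and Yannakakis~\cite{CMPY} did the same for deterministic mechanisms, and they solved the i.i.d.\ two-point case.

For a unit-demand buyer, Chen, Diakonikolas, Paparas, Sun and Yannakakis~\cite{CDPSY} showed that item pricing is NP-complete for i.i.d.\ values and for supports of size three. This does not imply hardness for lotteries, over which the problem is a linear program. The closest work to ours is by Chen, Diakonikolas, Orfanou, Paparas, Sun and Yannakakis~\cite{CDOPSY}. For non-identical supports of size three, they rule out an efficient implementation unless $\mathsf P^{\mathsf{NP}}=\mathsf P^{\shP}$. For supports of size two, they give an instance that needs exponentially many lotteries and two special cases in which item pricing is optimal.

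On the positive side, Daskalakis and Weinberg~\cite{DW} use symmetry to obtain a polynomial-size program for i.i.d.\ values of constant support. Approximation is also possible. Simple mechanisms earn a constant fraction of the optimum~\cite{CMS,BILW}, and there is a quasi-polynomial approximation scheme for a unit-demand buyer~\cite{KMSSW}. Our results concern exact optimality.

\subsection{Our Results and Techniques}
\label{sec:results}
Table~\ref{tab:results} summarizes the results. Theorem~\ref{thm:iid} treats i.i.d.\ values. For an additive buyer it also covers the best deterministic mechanism. Theorem~\ref{thm:two} treats two-point values, and shows that it is even $\shP$-hard to decide whether lotteries raise the revenue at all. Here a randomized implementation that runs in worst-case polynomial time would give $\mathsf P=\mathsf P^{\shP}$. So we improve on~\cite{CDOPSY} in both the support size and the complexity assumption.

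\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
Values & Additive buyer & Unit-demand buyer\\ \hline
i.i.d., constant support & polynomial~\cite{DW} & polynomial~\cite{DW}\\
i.i.d., arbitrary support & $\shP$-hard (Theorem~\ref{thm:iid}) & $\shP$-hard (Theorem~\ref{thm:iid})\\
independent, two-point & $\shP$-hard~\cite{DDT14} & $\shP$-hard (Theorem~\ref{thm:two})
\end{tabular}
\caption{The complexity of the optimal mechanism. Hardness is under Turing reductions.}
\label{tab:results}
\end{table}

\paragraph{Techniques.} For i.i.d.\ values we do not solve the linear program. We build an instance with two simple candidate menus, and the better one is determined by a subset-sum count. We then show that every mechanism that earns as much as both must treat one fixed type almost as the better menu does. The main step places a few types at the corners of a simplex. By symmetry they have equal utility, so averaging their incentive constraints bounds the allocation of exponentially many other types at once (Claim~\ref{cl:hull}). We also add a large constant to all values, a regime known to favor bundling~\cite{Pavlov,DDT17}.

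For two-point values we solve an asymmetric version of the exponential-menu instance of~\cite{CDOPSY} exactly. Keeping only a few incentive constraints, and reducing from the rank of a subset sum, are ideas from~\cite{DDT14}. The obstacle is that the seller chooses the weights in these sums, through the lottery sold to the lowest type. We do not try to force that choice. Instead we show that deciding whether to serve the lowest type is a membership test for a polytope, and that linear optimization over this polytope is hard. Gopalan, Nisan and Roughgarden~\cite{GNR} used this passage from membership to optimization for the related polytope of Chow parameters.

\section{Preliminaries}
\label{sec:prelim}
We write $|v|$ for the sum of the coordinates of $v$, $e_j$ for the $j$-th unit vector, and $\one$ for the all-ones vector. A mechanism assigns to every type $v$ a vector $x(v)$ of allocation probabilities and an expected payment $\pi(v)$. For a unit-demand buyer, $|x(v)|\le1$. The utility $u(v)$ is the expected value received minus $\pi(v)$. A mechanism must satisfy
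\begin{equation}
u(v)\ge0\qquad\text{and}\qquad u(v')\ge u(v)+x(v)\cdot(v'-v)\quad\text{for all types }v,v'.
\label{eq:ic}
\end{equation}
In particular $u$ is nondecreasing. The revenue is $\rev=\E[\pi(v)]$, and $\opt$ is its maximum. In Sections~\ref{sec:iid} and~\ref{sec:unit} each value is a constant $L$ plus a \emph{level}, and we identify a type with its vector of levels. This does not change~\eqref{eq:ic}.

\paragraph{Symmetric Mechanisms.} For i.i.d.\ values, we may relabel the items uniformly at random before running a mechanism. This preserves~\eqref{eq:ic}, the revenue, and efficient implementability. The new mechanism is \emph{symmetric}: permuting a type permutes its allocation and leaves its utility unchanged.

\begin{claim}
\label{cl:hull}
Let $b_1,\dots,b_m$ be types with the same utility $\bar u$. For every point $b$ in their convex hull and every type $v$, we have $\bar u\ge u(v)+x(v)\cdot(b-v)$.
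\end{claim}
\begin{proof}
Apply~\eqref{eq:ic} with $v'=b_j$ and average over $j$ with the weights that give $b$.
\end{proof}

\paragraph{Counting.} A \emph{counting instance} consists of an integer $m\ge2$ in unary, a set $Z$ of nonnegative integers with $0\in Z$, and an integer $t>\max Z$. Let $C(t)$ be the number of $z\in Z^m$ with $|z|=t$, and let $C_{\le}(t)$ be the number with $|z|\le t$. The next lemma follows from a standard digit encoding, given in Appendix~\ref{app:count}.

\begin{lemma}
\label{lem:count}
Computing $C(t)$ is $\shP$-hard, and so is computing $C_\le(t)$.
\end{lemma}

By binary search, it suffices to decide whether such a count exceeds a given integer $K$.

\section{Identically Distributed Items}
\label{sec:iid}
\begin{theorem}
\label{thm:iid}
Let the values be i.i.d.\ and let the buyer be additive or unit-demand. Then computing $\opt$ is $\shP$-hard, and an efficient implementation of an optimal mechanism implies $\mathsf P^{\shP}=\mathsf{BPP}$. For an additive buyer, both statements also hold for the best deterministic mechanism.
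\end{theorem}

We prove the additive case here and the unit-demand case in Section~\ref{sec:unit}.

\begin{proof}[Proof for an additive buyer]
Fix a counting instance, and put $n=m$ and $\kappa=|Z|+1$. Fix an integer $0\le K\le\kappa^n$ and put $K'=K+\frac12$. Define
\[
\eps=\frac1{200\kappa^n},\qquad \sigma=\frac{\eps}{5nt\kappa^n},\qquad L=4t\sigma^{1-n},\qquad B=n(L+t)\sigma^n,\qquad \gamma=BK'.
\]
All these numbers have polynomially many bits. They satisfy $B\kappa^n\le\eps$, $\gamma<1$ and $L/(L+t)\ge1-\eps$. Each item takes each of the $\kappa$ levels in $Z\cup\{t\}$ with probability $\sigma$. With the remaining probability $1-\kappa\sigma\ge1-\eps$ it takes the level $\bar t=t+\gamma$.

Call a type $v$ \emph{upper} if $|v|\ge\bar t$. Every type that has a coordinate $\bar t$ is upper, so the upper types have total probability $P\ge1-\eps$. Every other type has integer levels and probability $\sigma^n$. Call it \emph{critical} if $|v|=t$ and \emph{lower} if $|v|\le t-1$. The number of critical types is $N=C(t)+n$, where the extra $n$ types are the vectors $te_j$.

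The two candidate menus sell the grand bundle at price $nL+\bar t$ or at price $nL+t$. Their revenues are $R_0=(nL+\bar t)P$ and $R_1=(nL+t)(P+N\sigma^n)$. Since $\eps N\le\frac1{200}$,
\begin{equation}
\frac{R_1-R_0}{B}\ \ge\ \frac{nL\sigma^nN-\gamma}{B}\ \ge\ N-K'-\frac1{200}.
\label{eq:add-lower}
\end{equation}

Now take any symmetric mechanism. The corner types $b_j=\bar te_j$ have a common utility $\Delta\ge0$.

\begin{claim}
\label{cl:upper}
The upper types contribute at most $R_0-(1-\eps)\Delta$ to the revenue.
\end{claim}
\begin{proof}
Let $D=n-|x(b_1)|$. Every coordinate of $v-b_1$ is at most $\bar t$, so~\eqref{eq:ic} gives $u(v)\ge\Delta+|v|-\bar t-\bar tD$. Hence
\[
\pi(v)\le nL+|v|-u(v)\le nL+\bar t-\Delta+\bar tD
\]
for every type $v$. The upper type $b_1$ satisfies the stronger bound $\pi(b_1)\le nL+\bar t-\Delta-LD$, and it has probability at least $\sigma^{n-1}/2$. The contribution is therefore at most $R_0-P\Delta+\bar tD-L\sigma^{n-1}D/2$. Finally, $L\sigma^{n-1}/2=2t\ge\bar t$.
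\end{proof}

\begin{claim}
\label{cl:below}
If $v$ is not upper, then $|x(v)|\le n\Delta/(\bar t-|v|)$.
\end{claim}
\begin{proof}
The point $b=v+\frac{\bar t-|v|}{n}\one$ is nonnegative and has sum $\bar t$, so it lies in the convex hull of the corners. Apply Claim~\ref{cl:hull} and $u(v)\ge0$.
\end{proof}

A type that is not upper pays at most $(L+t)|x(v)|$. By Claim~\ref{cl:below}, the lower types contribute at most $\kappa^nB\Delta\le\eps\Delta$. A critical type $v$ contributes at most $B\theta_v$, where $\theta_v=|x(v)|/n$. Let $\theta$ be the largest of the $\theta_v$, and let $\theta^*=\theta_{te_1}$. Claim~\ref{cl:below} gives $\Delta\ge\gamma\theta=BK'\theta$. We add the three contributions and use $2\eps K'\le\frac1{50}$:
\begin{equation}
\frac{\rev-R_0}{B}\ \le\ \sum_{v\text{ critical}}\theta_v-(1-2\eps)K'\theta\ \le\ \Big(N-K'+\frac1{50}\Big)\theta-(\theta-\theta^*).
\label{eq:add-upper}
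\end{equation}

Suppose that $\rev\ge\max\{R_0,R_1\}$. This holds for the symmetrization of an optimal mechanism, and for that of a best deterministic one.
\begin{itemize}
\item If $N\le K$, then~\eqref{eq:add-upper} forces $\theta^*=\theta=0$ and $\rev=R_0$.
\item If $N>K$, then~\eqref{eq:add-lower} and~\eqref{eq:add-upper} give $(N-K')(1-\theta)+(\theta-\theta^*)\le\frac1{40}$. Since $N-K'\ge\frac12$, we get $\theta^*\ge\frac{19}{20}$.
\end{itemize}

\paragraph{Computations.} Run the symmetrized implementation on the type $te_1$ and check whether a uniformly random item is allocated. This happens with probability $\theta^*$, so the test decides whether $N>K$ with error at most $\frac1{20}$. Repetition and binary search give $C(t)$. By Lemma~\ref{lem:count}, $\mathsf P^{\shP}=\mathsf{BPP}$.

For the revenue, take $K=\kappa^n$. Then $N\le K$, so both the optimal and the best deterministic revenue equal
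\[
R_0=(nL+\bar t)\big(1-\sigma^n(C_\le(t)+n)\big).
\]
This determines $C_\le(t)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:iid} for a Unit-Demand Buyer}
\label{sec:unit}
\begin{proof}
Fix a counting instance. Put $n=m+1$, $\kappa=|Z|$, $t'=t+1$ and $N=C_\le(t)$, and fix an integer $0\le K\le\kappa^m$. Define
\[
Q=n^22^{n+3}\kappa^mt',\qquad \zeta=\frac1{100Q},\qquad \sigma=\zeta^2,\qquad H=1+\zeta^{1-2m}.
\]
We will use
\begin{equation}
(H-1)\sigma^{m-1}=1/\zeta,\qquad (H-1)\sigma^m=\zeta,\qquad Q\sigma=\zeta/100,\qquad H-1>n^2.
\label{eq:scales}
\end{equation}
Each item has level $H$ with probability $\frac12$. Conditioned on not having level $H$, it has each of the \emph{rare} levels $1-z/t'$, $z\in Z$, with probability $\sigma$, and otherwise it has level $0$. The rare levels lie in $(0,1]$ and include $1$. Let
\[
U_1=\frac{H+m-1}{n},\qquad U_r=\frac{rH+n-r}{n}\ \ (2\le r\le n),\qquad A=\sum_{r=1}^n\binom nrU_r,\qquad L=A+m\zeta\Big(K+\frac12\Big).
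\]
Note that $U_1<\dots<U_n=H$ and $L+1\le2^{n+1}H$. All numbers have polynomially many bits.

For a type $v$, let $J$ be the set of its coordinates equal to $H$. The set $J$ is uniformly distributed. If $J\ne\emptyset$, define the \emph{loss} on $v$ as $L+H-\pi(v)$. Pricing every item at $L+H$ earns $R_0=(1-2^{-n})(L+H)$. For any mechanism, put
\[
\gain=2^n(\rev-R_0)=\E[\pi\mid J=\emptyset]-\sum_{J'\ne\emptyset}\E[\text{loss}\mid J=J'].
\]
Call a type with $|J|=1$ \emph{heavy} if its other $m$ levels sum to more than $m-1$. All $m$ levels must then be rare, and the corresponding vector $z\in Z^m$ has $|z|\le t$. So for each singleton $J$ there are exactly $N$ heavy types. Each has conditional probability $\sigma^m$, and its sum exceeds $m-1$ by at least $1/t'$. Write $\Psi=K+\frac12-N$.

\begin{claim}
\label{cl:menu}
Some mechanism has $\gain\ge m\zeta\Psi-\zeta/100$.
\end{claim}
\begin{proof}
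For every nonempty $I\subseteq[n]$, offer the uniform lottery on $I$ at price $L+H-U_{|I|}$. The full lottery $I=[n]$ costs $L$ and gives utility $|v|/n\ge|J|H/n$. An option $I\subseteq J$ gives utility $U_{|I|}$. Any other option has $i=|I|<n$ and $j=|I\setminus J|\ge1$. Its utility is at most
\[
U_i-\frac{j(H-1)}i\ \le\ 1+\frac{(i-j)(H-1)}n-j(H-1)\Big(\frac1i-\frac1n\Big)\ <\ \frac{|J|H}{n},
\]
because $H-1>n^2$. Such an option is never chosen.

Thus types with $J=\emptyset$ and heavy types take the full lottery. All other types satisfy $U_{|J|}\ge|v|/n$ and take $I=J$. Since $n(H-U_1)=m(H-1)+1$, we obtain
\[
\gain=L-A-nN\sigma^m(H-U_1)=m\zeta\Psi-N\sigma^m,
\]
and $N\sigma^m\le Q\sigma=\zeta/100$.
\end{proof}

Now take any symmetric mechanism. Let $\theta$ be the probability that the lowest type $v=0$ gets an item. This type gets each item with probability $\theta/n$, so~\eqref{eq:ic} gives
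\begin{equation}
u(v)\ge\theta|v|/n\qquad\text{for every type }v.
\label{eq:floor}
\end{equation}
Fix $J\ne\emptyset$ and let $X(v)=\sum_{i\notin J}x_i(v)$. The value received by $v$ is at most $(L+H)(1-X(v))+(L+1)X(v)$, so the loss on $v$ is at least $u(v)+(H-1)X(v)$. Let $h_J$ be the type with level $H$ on $J$ and level $0$ elsewhere. Monotonicity of $u$ and~\eqref{eq:ic} give
\begin{equation}
\E[\text{loss}\mid J]\ge u(h_J)+(H-1)\,\E[X\mid J],\qquad\quad u(h_J)+X(v)\ge u(v),
\label{eq:loss}
\end{equation}
where the second inequality holds for every $v$ with the same set $J$.

\begin{claim}
\label{cl:many}
If $|J|=r\ge2$, then $\E[\text{loss}\mid J]\ge\theta U_r$.
\end{claim}
\begin{proof}
Let $v$ have level $1$ everywhere outside $J$. Its conditional probability is $\sigma^{n-r}\ge\sigma^{m-1}$. By~\eqref{eq:scales}, \eqref{eq:loss} and~\eqref{eq:floor}, the expected loss is at least $u(h_J)+X(v)\ge u(v)\ge\theta U_r$.
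\end{proof}

Next let $J=\{n\}$. For $j\in[m]$, let $b_j$ be the type with level $H$ on item $n$, level $0$ on item $j$, and level $1$ elsewhere. By symmetry and~\eqref{eq:floor}, these corner types have a common utility $\theta U_1+\Delta$ with $\Delta\ge0$.

\begin{claim}
\label{cl:one}
If $|J|=1$, then $\E[\text{loss}\mid J]\ge\theta U_1+\theta m\zeta N/n+\Delta/2$.
\end{claim}
\begin{proof}
By symmetry take $J=\{n\}$. Let $v$ be heavy, and let $\gamma=\sum_{j\le m}v_j-(m-1)\ge1/t'$. The weights $\beta_j=1-v_j+\gamma/m$, $j\in[m]$, are nonnegative and sum to $1$. The point $\sum_j\beta_jb_j$ is obtained from $v$ by lowering each of its first $m$ coordinates by $\gamma/m$. Claim~\ref{cl:hull} and~\eqref{eq:floor} give
\[
\theta U_1+\Delta\ \ge\ u(v)-\frac\gamma mX(v)\ \ge\ \theta U_1+\frac{\theta\gamma}n-\frac\gamma mX(v).
\]
Hence $X(v)\ge\theta m/n-mt'\Delta$. The type $b_1$ is not heavy and has conditional probability at least $\sigma^{m-1}/2$. By~\eqref{eq:scales} and~\eqref{eq:loss}, the expected loss is at least
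\[
u(h_J)+X(b_1)+\zeta N\Big(\frac{\theta m}n-mt'\Delta\Big)\ \ge\ \theta U_1+\Delta+\frac{\theta m\zeta N}n-\zeta Nmt'\Delta .
\]
Finally, $\zeta Nmt'\le\frac12$.
\end{proof}

\begin{claim}
\label{cl:none}
$\E[\pi\mid J=\emptyset]\le\theta L+Q\sigma(1+\Delta)$.
\end{claim}
\begin{proof}
The lowest type pays at most $\theta L$. Let $v$ be another type with $J=\emptyset$. Since $x(v)\cdot v\le1$, \eqref{eq:ic} gives $u(He_i)\ge Hx_i(v)-1$ for every $i$. By symmetry and monotonicity, $u(He_i)\le u(b_1)\le\theta H/n+1+\Delta$. Therefore $|x(v)|\le\theta+n(2+\Delta)/H$, and
\[
\pi(v)\le(L+1)|x(v)|\le\theta L+n2^{n+3}(1+\Delta).
\]
These types have total conditional probability at most $n\kappa\sigma$.
\end{proof}

We add the bounds of Claims~\ref{cl:many}--\ref{cl:none}. The coefficient of $\Delta$ is $Q\sigma-n/2<0$, so every symmetric mechanism satisfies
\begin{equation}
\gain\le\theta m\zeta\Psi+\zeta/100.
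\label{eq:unit-upper}
\end{equation}
Apply this to the symmetrization of an optimal mechanism, and recall that $m|\Psi|\ge1$.
\begin{itemize}
\item If $N\le K$, then $\Psi>0$. Claim~\ref{cl:menu} and~\eqref{eq:unit-upper} give $\theta\ge\frac{49}{50}$ and $\gain\ge0.99\,\zeta$.
\item If $N>K$, then $\Psi<0$. Since $\gain\ge0$, \eqref{eq:unit-upper} gives $\theta\le\frac1{100}$ and $\gain\le0.01\,\zeta$.
\end{itemize}
So the value of $\opt$ decides whether $N>K$. One run of an implementation on the lowest type decides it with error at most $\frac1{50}$. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\section{Two-Point Distributions}
\label{sec:two}
\begin{theorem}
\label{thm:two}
Consider a unit-demand buyer with independent values, each supported on two points. Computing $\opt$ is $\shP$-hard, and so is deciding whether some deterministic mechanism is optimal. An efficient implementation of an optimal mechanism implies $\mathsf P^{\shP}=\mathsf{ZPP}$, and $\mathsf P^{\shP}=\mathsf P$ if it runs in worst-case polynomial time. All this holds even if all items but one have the same high value.
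\end{theorem}

We use $n\ge2$ \emph{ordinary} items and one \emph{special} item $0$. Ordinary item $k$ has value $1$ with probability $p=\frac1{2n+1}$, and otherwise value $a_k\in[0,\frac12]$. The special item has value $1+c>1$ with probability $\eps\in(0,1)$, and otherwise value $0$. A type is a pair $(S,s)$, where $S$ is the set of ordinary items of value $1$, and $s\in\{0,1\}$ indicates whether the special item is high. Let $f(S)=p^{|S|}(1-p)^{n-|S|}$. Pricing every item at its high value earns $R_0=\eps(1+c)+(1-\eps)(1-f(\emptyset))$.

Put $d_k=1-a_k$ and $c_k=c/d_k\in[c,2c]$, and define
\[
\mu(S)=f(S)\Big(1+\sum_{k\in S}c_k-\frac1{2n}\sum_{k\notin S}c_k\Big).
\]
Then $\mu(S)\ge f(S)$ for $S\ne\emptyset$. Since $f(S\cup\{k\})=f(S)/(2n)$ for $k\notin S$, every set function $U$ satisfies
\begin{equation}
\sum_Sf(S)\Big(U(S)+\sum_{k\in S}c_k\big(U(S)-U(S\setminus\{k\})\big)\Big)=\sum_S\mu(S)U(S).
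\label{eq:parts}
\end{equation}
In particular $\sum_S\mu(S)=1$ and $\sum_{S\ni k}\mu(S)=p(1+c_k)$. For $w\ge0$ write $w(S)=\sum_{k\in S}w_k$, and let
\begin{equation}
\Phi(w)=\min_{\tau\ge0}\Big\{\tau+\sum_{S\ne\emptyset}\mu(S)\big(w(S)-\tau\big)^+\Big\}
=\max\Big\{\sum_{S\ne\emptyset}z_Sw(S):\ 0\le z_S\le\mu(S),\ \sum_{S\ne\emptyset}z_S\le1\Big\}.
\label{eq:phi}
\end{equation}
The two expressions agree by linear programming duality. Finally, define the positively homogeneous function
\[
G(w)=(1-\eps)\sum_k\Big(f(\emptyset)\frac{a_k}{d_k}-p\Big)w_k-\eps\,\Phi(w).
\]

\begin{lemma}
\label{lem:solve}
Let $y\ge0$ with $|y|\le1$, and let $w_k=d_ky_k$. Among the mechanisms that give the lowest type $(\emptyset,0)$ each ordinary item $k$ with probability $y_k$, the largest revenue is $R_0+G(w)$.
\end{lemma}
\begin{proof}
\emph{Upper bound.} By~\eqref{eq:ic}, every type $(S,s)$ has utility at least $w(S)$. So $(S,0)$ pays at most $1-w(S)$ if $S\ne\emptyset$, and the lowest type pays at most $\sum_ka_ky_k$. Let $U(S)=u(S,1)$. The type $(S,1)$ pays at most
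\[
1+c-U(S)-c\sum_{k\in S}x_k(S,1),
\]
and~\eqref{eq:ic} gives $d_kx_k(S,1)\ge U(S)-U(S\setminus\{k\})$ for $k\in S$. By~\eqref{eq:parts}, the average payment of the types with $s=1$ is at most $1+c-\sum_S\mu(S)U(S)$. With $\tau=U(\emptyset)$ we have $U(S)\ge\max\{\tau,w(S)\}$. Hence
\[
\sum_S\mu(S)U(S)=\tau+\sum_{S\ne\emptyset}\mu(S)(U(S)-\tau)\ge\Phi(w).
\]
Adding the bounds gives $\rev\le R_0+G(w)$.

\emph{Construction.} Let $\tau\le|w|\le1$ attain the minimum in~\eqref{eq:phi}. The mechanism has three kinds of offers.
\begin{enumerate}
\item The lowest type gets $y$ at price $\sum_ka_ky_k$.
\item The type $(S,0)$ with $S\ne\emptyset$ gets a lottery on $S$ of total probability $1$, with $x_k\ge y_k$ for $k\in S$. Its price is $1-w(S)$.
\item The type $(S,1)$ gets each $k\in S$ with probability $x_k=\min\{w_k,(w(S)-\tau)^+\}/d_k\le y_k$, and the special item with the remaining probability $x_0$. Its price leaves it utility $U(S)=\max\{\tau,w(S)\}$.
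\end{enumerate}
All the bounds above are then tight, and it remains to check incentives.

The first two kinds of offers give a type $(T,s)$ utility at most $w(T)$, which is at most its truthful utility. The offer for $(S,1)$ gives the type $(T,1)$ utility
\[
V=U(S)-\sum_{k\in S\setminus T}d_kx_k\le\max\{\tau,w(S\cap T)\}\le U(T).
\]
It gives the type $(T,0)$ utility $V-(1+c)x_0$. If $w(S)\le\tau$, then $x_0=1$ and this is negative. Otherwise
\[
V=w(S\cap T)+\sum_{k\in S\setminus T}d_k(y_k-x_k)\le w(T)+x_0,
\]
so the utility is again at most $w(T)$.
\end{proof}

For a parameter $\bar c>0$, let $\bar\mu$ and $\bar\Phi$ denote $\mu$ and $\Phi$ with every $c_k$ replaced by $\bar c$.

\begin{lemma}
\label{lem:phi}
Given $n$, a rational $\bar c>0$ and a positive integer vector $w$, it is $\shP$-hard to compute $\bar\Phi(w)$ within additive error $p^n/3$.
\end{lemma}
\begin{proof}
Take a subset-sum instance with positive integers $s_1,\dots,s_n$, and put $w_k=s_k+\sum_is_i$. Then a larger set always has larger weight. Fix $1\le j\le n$ and $1\le K\le\binom nj$. The number $\bar\mu(S)=\bar\mu_{|S|}$ depends only on $|S|$. The expression
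\[
\sum_{|S|>j}\bar\mu(S)+K\bar\mu_j
\]
is affine and strictly increasing in $\bar c$, and it is less than $1$ at $\bar c=0$. Choose $\bar c$ so that it equals $1$. The maximum in~\eqref{eq:phi} takes the heaviest sets first, so
\[
\bar\Phi(w)=|w|\sum_{i>j}\binom{n-1}{i-1}\bar\mu_i+\bar\mu_jW_K,
\]
where the integer $W_K$ is the total weight of the $K$ heaviest $j$-element sets. Since $\bar\mu_j\ge p^n$, the approximation determines $W_K$. The $K$-th largest weight is $W_K-W_{K-1}$. Binary search on $K$ now counts the $j$-element subsets with any prescribed sum. Summing over $j$ solves the counting version of subset sum, which is $\shP$-hard~\cite{Simon}.
\end{proof}

A \emph{weak membership oracle} for a convex body $\mathcal P\subseteq\mathbb R^n$ receives a rational point $\ell$ and a rational $\delta>0$. It correctly asserts either that some point within distance $\delta$ of $\ell$ lies in $\mathcal P$, or that some such point lies outside $\mathcal P$.

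\begin{fact}[{\cite[Theorem 4.3.2 and Corollary 4.3.11]{GLS}}]
\label{fa:gls}
Suppose we are given a ball inside $\mathcal P$, a ball containing $\mathcal P$, and a weak membership oracle. Then $\max_{\ell\in\mathcal P}\ell\cdot w$ can be computed within any additive error $\beta>0$ by a deterministic algorithm. Its running time is polynomial in $n$ and in the encoding lengths of the balls, $w$ and $\beta$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $n$ and $\bar c$, and let
\[
\mathcal P=\{\ell\ge0:\ \ell\cdot w\le\bar\Phi(w)\text{ for all }w\ge0\}.
\]
By~\eqref{eq:phi}, $p^n|w|\le\bar\Phi(w)\le|w|$, so $[0,p^n]^n\subseteq\mathcal P\subseteq[0,1]^n$. For every $z$ that is feasible in the maximum defining $\bar\Phi$, the vector with coordinates $\sum_{S\ni k}z_S$ lies in $\mathcal P$. Hence $\max_{\ell\in\mathcal P}\ell\cdot w=\bar\Phi(w)$ for $w\ge0$. By Lemma~\ref{lem:phi} and Fact~\ref{fa:gls}, it suffices to build a weak membership oracle.

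We may assume that the query has $\ell\in[0,1]^n$ and $\delta\le1$. Put $\xi=\delta p^n/(2n)$, $\eta=\xi/(n(1+\bar c))$ and $r=p/f(\emptyset)$. Since $f(\emptyset)>\frac12$, we have $r<\frac25$. Define an instance by
\[
\frac{a_k}{d_k}=r+\eta\ell_k,\qquad c=\frac{\bar c}{1+r},\qquad \frac{\eps}{1-\eps}=\eta f(\emptyset).
\]
Then $a_k<\frac12$ and $G(w)=\eps\,(\ell\cdot w-\Phi(w))$. Also $c_k=\bar c+c\eta\ell_k$, so $|\mu(S)-\bar\mu(S)|\le\xi f(S)$. The first expression in~\eqref{eq:phi} then gives
\begin{equation}
|\Phi(w)-\bar\Phi(w)|\le\xi|w|.
\label{eq:close}
\end{equation}

Either of the following statements answers the query.
\begin{description}
\item[(A)] $G(w)\le0$ for all $w\ge0$. By~\eqref{eq:close}, $\ell\cdot w\le(1+\xi p^{-n})\bar\Phi(w)$. So $\ell/(1+\xi p^{-n})$ lies in $\mathcal P$, and it is within distance $\delta$ of $\ell$.
\item[(B)] $G(w)\ge0$ for some nonzero $w\ge0$. By~\eqref{eq:close}, $(\ell+2\xi\one)\cdot w>\bar\Phi(w)$. So $\ell+2\xi\one$ lies outside $\mathcal P$, and it is within distance $\delta$ of $\ell$.
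\end{description}

\paragraph{Computations.} By Lemma~\ref{lem:solve} and homogeneity, (A) holds exactly when $\opt=R_0$, and otherwise (B) holds. So computing $\opt$ is $\shP$-hard.

Next, suppose we can decide whether a deterministic mechanism is optimal. We can compute every $G(e_k)$, because $\Phi(e_k)=\min\{1,p(1+c_k)\}$. If one of them is positive, then (B) holds. Otherwise Lemma~\ref{lem:solve} shows that the best deterministic revenue is $R_0$, and the decision tells us whether $\opt=R_0$.

Finally, suppose we have an implementation, and run it once on the lowest type. Let $y$ be its allocation probabilities for the ordinary items, and let $w_k=d_ky_k$. Lemma~\ref{lem:solve} gives $G(w)=\opt-R_0\ge0$. If the run allocates an ordinary item, then $w\ne0$ and (B) holds. If it does not, then $|y|<1$. In this case $G(w)=0$, since otherwise scaling $y$ up would raise the revenue. So $\opt=R_0$ and (A) holds. The answer is correct for every outcome of the coins, which gives $\mathsf P^{\shP}=\mathsf{ZPP}$. If the running time is polynomial in the worst case, we may fix the coins, which gives $\mathsf P^{\shP}=\mathsf P$.
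\end{proof}

\section{Open problems}
\label{sec:open}
First, our reductions rely on exponentially small differences in revenue. They do not rule out a fully polynomial approximation scheme for i.i.d.\ values or for two-point values. We do not know whether one exists.

Second, for i.i.d.\ values with $k$ support points, the symmetric linear program has size $n^{O(k)}$. Theorem~\ref{thm:iid} rules out a polynomial dependence on $k$ unless $\mathsf P=\mathsf P^{\shP}$. It leaves open whether the problem is fixed-parameter tractable in $k$.

Finally, we have only proved lower bounds. The upper bound given by the linear program is exponential time, and we do not know the exact complexity in either setting.

\appendix
\section{Proof of Lemma~\ref{lem:count}}
\label{app:count}
\begin{proof}
Given positive integers $s_1,\dots,s_m$ and a target $1\le s\le\sum_is_i$, it is $\shP$-hard to count the subsets with sum $s$~\cite{Simon}. We may assume $m\ge2$. Put $M=1+m\sum_is_i$, and let
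\[
Z=\{0\}\cup\big\{M(m+1)^i,\ M(m+1)^i+s_i:\ i\in[m]\big\},\qquad t=s+M\sum_{i=1}^m(m+1)^i.
\]
Then $\max Z<t-1$. A vector $z\in Z^m$ has sum $M\sum_in_i(m+1)^i+\rho$, where $n_i\le m$ counts its entries with index $i$, and $0\le\rho<M$. This sum equals $t$ exactly when every $n_i=1$ and $\rho=s$. Hence $C(t)$ is $m!$ times the number of subsets with sum $s$. Finally, $C(t)=C_\le(t)-C_\le(t-1)$, and both $t$ and $t-1$ exceed $\max Z$.
\end{proof}

\end{document}
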